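\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{center}
{\large\bf Global existence and optimal decay in bounded and exterior domains for generally dissipative hyperbolic systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the small-data theory of partially dissipative hyperbolic systems from the whole space to arbitrary smooth bounded and exterior domains. The boundary conditions are maximally dissipative and the boundary may be characteristic. The Shizuta--Kawashima condition is imposed on the interior symbol, on the boundary symbol and on the operator in the domain. If, moreover, there are no arbitrarily slow surface waves, or if the relaxation time is short, then small data generate global classical solutions. These converge exponentially in bounded domains. In exterior domains they decay at the optimal whole-space rates for data in $\dot B^{-s}_{2,\infty}$, $0<s\le n/2$. The condition on surface waves holds for every isotropic problem, but it cannot simply be omitted: we give a fully damped system in a disc whose energy decays while its gradient grows exponentially. As an application, we solve the no-slip problem for a compressible Navier--Stokes--Fourier system with Maxwell and Cattaneo relaxation, without symmetry assumptions.
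\end{abstract}

\section{Introduction}
This paper is concerned with $N$-component systems of balance laws
\begin{equation}\label{bl}
U_t+\sum_{j=1}^nF^j(U)_{x_j}=G(U),\qquad t>0,\quad x\in\Omega,
\end{equation}
in a domain $\Omega\subset\R^n$ with boundary. The source damps only some of the components. The question is whether it nevertheless keeps small solutions smooth for all time, and how fast it drives them to equilibrium.

For $\Omega=\R^n$ the answer is well established. \textsc{Hanouzet} and \textsc{Natalini} \cite{HN} and \textsc{Yong} \cite{Y1} proved global existence under an entropy assumption and the stability condition of \textsc{Shizuta} and \textsc{Kawashima} \cite{SK}, called the [SK] condition below. Decay rates were found in \cite{UKS,BHN,KY2}. \textsc{Xu} and \textsc{Kawashima} \cite{XK} obtained the rate $t^{-s/2}$ for data in $\dot B^{-s}_{2,\infty}$ at critical regularity, with an extra factor $t^{-1/2}$ for the gradient and for the damped components. Later developments include \cite{BZ,CD,Sr}. All of these works rest on the Fourier transform.

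With a boundary, the multi-dimensional results known to us fall into three groups. The first treats particular equations whose div--curl structure recovers spatial derivatives from time derivatives. Examples are the damped Euler equations, by \textsc{Pan} and \textsc{Zhao} \cite{PZ}, and Maxwell's equations with conductivity \cite{LPS}. The second assumes symmetry. For compressible fluids with a relaxed stress, global solutions are known in one dimension \cite{HL,HZ} and, by \textsc{Hu} and \textsc{Yuan} \cite{HY}, for spherically symmetric flow outside a ball; see \cite{HR} for a relaxed heat flux. The third is the recent work of \textsc{Yang} \cite{Ya}, which proves exponential stability for general quasilinear systems. It requires a non-characteristic boundary and strict Lyapunov inequalities both in the interior and on the boundary, and so excludes fluids confined by walls. To our knowledge, the general theory has had no counterpart of the theorems of \textsc{Matsumura} and \textsc{Nishida} \cite{MN} and \textsc{Kobayashi} and \textsc{Shibata} \cite{KS} for viscous gases in bounded and exterior domains.

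We provide such a counterpart. There are three obstacles. First, the compensating matrix of \cite{SK} is a Fourier multiplier and does not respect boundary conditions. Second, at a characteristic boundary time derivatives do not control spatial ones, so the equations must be differentiated along a curved surface. The resulting commutators are as large as the damping, and we show that they can actually defeat it. Third, the negative Besov norm on which \cite{XK} relies is no longer propagated by an energy estimate.

The assumptions and results are stated in Sect.~\ref{s2}. Sect.~\ref{s3} sets up the conormal derivatives. The linearized problem is treated in Sect.~\ref{s4} and the nonlinear problem in Sect.~\ref{s5}. Sect.~\ref{s6} verifies the assumptions for fluid models, and the Appendix contains the counterexample.

\section{Boundary conditions, [SK] conditions and main results}\label{s2}
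Throughout, $\Omega$ is connected and has a smooth compact boundary $\Gamma$ with outward normal $\nu$. It is either bounded, with $n\ge2$, or exterior, with $n\ge3$.

\subsection{Symmetric form and boundary conditions}
We study the problem
\begin{equation}\label{sys}
\begin{cases}
A^0(w)w_t+\sum_{j=1}^nA^j(w)w_{x_j}+Lw=r(w)&\text{in }\Omega,\\
w(t,x)\in\cB(x)&\text{on }\Gamma,\\
w(0,x)=w_0(x),
\end{cases}
\end{equation}
where $\cB(x)\subset\R^N$ is a subspace depending smoothly on $x$.
\begin{itemize}
\item[(H)] The matrices $A^0,\dots,A^n$ are smooth near $w=0$ and symmetric, and $A^0$ is positive definite. The constant matrix $L$ is symmetric and nonnegative. The smooth function $r$ vanishes on $\cM:=\ker L$, and $Dr(0)=0$.
\end{itemize}
A system (\ref{bl}) with an entropy in the sense of \cite{KY1} takes this form near an equilibrium \cite{KY2,XK}. We use only (H). After a constant change of unknown, $A^0(0)=I$. By Taylor's formula, $r(w)=-R(w)Lw$ with $R$ smooth and $R(0)=0$. Let $\cP$ be the orthogonal projection onto $\cM$, and put
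$$A(v,\xi)=\sum_jA^j(v)\xi_j,\qquad A(\xi)=A(0,\xi),\qquad A^j=A^j(0).$$
\begin{itemize}
\item[(B)] For $x\in\Gamma$ and small $v\in\cB(x)$, the space $K(x)=\ker A(v,\nu(x))$ does not depend on $v$ and has constant dimension. The quadratic form of $A(v,\nu(x))$ is nonnegative on $\cB(x)$ and on no larger subspace.
\end{itemize}
Maximality implies $K(x)\subset\cB(x)$. Every direction is normal to $\Gamma$ at some point, so $A(\xi)$ has constant rank for $\xi\ne0$ (compare \cite{Ya}). Let $\Pi(\xi)$ be the orthogonal projection onto its kernel. Differentiating $A(\xi)\Pi(\xi)=0$ gives
\begin{equation}\label{flat}
\Pi(\xi)A(\xi')\Pi(\xi)=0\qquad(\xi\neq0,\ \xi'\in\R^n).
\end{equation}

A datum $w_0\in H^\infty(\Omega)=\bigcap_kH^k(\Omega)$ is called \emph{compatible} if all the functions $w_k=\partial_t^kw(0)$, computed formally from the equation, lie in $\cB(x)$ on $\Gamma$. Data vanishing near $\Gamma$ are compatible.

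Put $\cB^*(x)=(A(\nu)\cB(x))^\perp$. If $u$ and $A(\partial)u$ are square integrable on bounded sets, the boundary condition for $u$ means that $(A(\partial)u,\varphi)=-(u,A(\partial)\varphi)$ for all $\varphi\in H^1(\Omega)$ of bounded support with $\varphi\in\cB^*$ on $\Gamma$. We write $\cA$ for $A(\partial)$ in $L^2(\Omega)$ with this condition.

The linear theory is used in the following form. Part (i) is in \cite{R}. Part (ii) is in \cite{Gu,OSY,Se}, and in \cite{RM} when $K=\{0\}$. The exterior case follows from the bounded case and the Cauchy problem by finite speed of propagation.
\begin{thm}\label{lin}
Assume (H) and (B).

(i) The operator $-\cA$ generates a contraction semigroup in $L^2(\Omega)$.

(ii) Let $v\in C^\infty([0,T];H^\infty)$ be small in $L^\infty$ and lie in $\cB$ on $\Gamma$. Then the problem
\begin{equation}\label{lv}
A^0(v)w_t+A(v,\partial)w+(I+R(v))Lw=0,\qquad w\in\cB\ \text{on }\Gamma,
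\end{equation}
has a solution in $C^\infty([0,T];H^\infty)$ for each initial value in $H^\infty$ that is compatible with it.
\end{thm}

\subsection{[SK] conditions}
For $x\in\Gamma$ and a tangent vector $\eta\neq0$, the \emph{boundary symbol} is the operator
$$\cA_{x,\eta}=-A(\nu(x))\frac{d}{dz}+iA(\eta)\qquad\text{in }L^2(\R_+;\mathbb C^N).$$
Its domain consists of the $u$ whose component orthogonal to $K(x)$ belongs to $H^1(\R_+)$ and lies in the complexification of $\cB(x)$ at $z=0$. We require that no oscillating mode lies entirely in $\cM$, at three levels. Here $\tau$ is any real number.
\begin{itemize}
\item[(SK1)] If $\xi\in\R^n\setminus\{0\}$, $(\tau+A(\xi))\phi=0$ and $L\phi=0$, then $\phi=0$.
\item[(SK2)] If $(i\tau+\cA_{x,\eta})u=0$ and $Lu=0$, then $u=0$.
\item[(SK3)] If $(i\tau+A(\partial))u=0$ and $Lu=0$ in $\Omega$, and $u$ satisfies the boundary condition, then $u$ is constant. Here $u\in L^2$ if $\Omega$ is bounded, and $u\in L^2+L^{2n/(n-2)}$ if it is exterior.
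\end{itemize}
Condition (SK1) is the usual [SK] condition. The last condition has nothing to do with $L$.
\begin{itemize}
\item[(SW)] There is $c>0$ such that $\|\cA_{x,\eta}u\|\ge c|\eta|\,\mathrm{dist}(u,\ker\cA_{x,\eta})$ for all $x$, $\eta$ and all $u$ in the domain.
\end{itemize}
It allows surface waves at rest, but not surface waves of arbitrarily small nonzero speed.

These conditions are usually easy to check. Call the problem \emph{isotropic} if there is an orthogonal representation $\varrho$ of $SO(n)$ such that $\varrho(O)A(\xi)\varrho(O)^{\top}=A(O\xi)$, and $\varrho(O)\cB(x)=\cB(x')$ whenever $x,x'$ lie on the same component of $\Gamma$ and $O\nu(x)=\nu(x')$.
\begin{prop}\label{crit}
Assume (H) and (B).

(i) Every isotropic problem satisfies (SW).

(ii) Suppose that $(\tau+A(\xi))\phi=0$ and $L\phi=0$ imply $\phi=0$ for all nonzero $(\tau,\xi)\in\R\times\mathbb C^n$. Then (SK1) and (SK2) hold, and (SK3) holds if $\Omega$ is exterior. If $\Omega$ is bounded, (SK3) need only be checked for $\tau=0$ and polynomial $u$.
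\end{prop}

\subsection{Main results}
In the next three theorems we assume (H), (B), (SK1)--(SK3) and one of the following:
\begin{itemize}
\item[(a)] condition (SW) holds; or
\item[(b)] $L$ and $r$ are replaced by $L/\varepsilon$ and $r/\varepsilon$, with $0<\varepsilon\le\varepsilon_0$.
\end{itemize}
We fix an integer $\kappa\ge n+3$. The number $\varepsilon_0>0$ depends only on $\kappa$, $\Omega$ and the linearized problem. In case (b), the constants below may depend on $\varepsilon$.

\begin{thm}\label{T1}
There is $\delta_0>0$ such that, for every compatible $w_0\in H^\infty(\Omega)$ with $\|w_0\|_{H^{2\kappa}}\le\delta_0$, problem (\ref{sys}) has a global solution $w\in C^1([0,\infty)\times\overline\Omega)$ with
$$\|w(t)\|_{H^\kappa}+\|w_t(t)\|_{H^{\kappa-1}}\lesssim\|w_0\|_{H^{2\kappa}}\qquad(t\ge0).$$
It is unique among Lipschitz solutions that are continuous in time with values in $L^2$.
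\end{thm}

Let $\cM_\Gamma$ be the space of constant vectors in $\cM$ that lie in $\cB(x)$ for every $x\in\Gamma$.
\begin{thm}\label{T2}
Let $\Omega$ be bounded. There is $\gamma>0$ such that each solution of Theorem \ref{T1} satisfies, for some $w_\infty\in\cM_\Gamma$,
$$\|w(t)-w_\infty\|_{H^\kappa}\lesssim e^{-\gamma t}\|w_0\|_{H^{2\kappa}}.$$
\end{thm}

In an exterior domain we extend functions by zero, and set $Y_0=L^2$ and $Y_s=L^2\cap\dot B^{-s}_{2,\infty}(\R^n)$ for $s>0$. Let $S_0(t)$ be the solution operator of $w_t+A(\partial)w+Lw=0$ in $\R^n$.
\begin{thm}\label{T3}
Let $\Omega$ be exterior and $0\le s\le n/2$. Let $w$ be a solution of Theorem \ref{T1} for which $E_0:=\|w_0\|_{H^{2\kappa}}+\|w_0\|_{Y_s}$ is finite. Then
\begin{gather*}
\|w(t)\|_{H^\kappa}\lesssim E_0(1+t)^{-\frac s2},\\
\|\nabla w(t)\|_{H^{\kappa-1}}+\|(I-\cP)w(t)\|_{H^\kappa}\lesssim E_0(1+t)^{-\frac{s+1}2}.
\end{gather*}
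If $s<n/2$, there is $\beta>0$ such that $\|w(t)-S_0(t)w_0\|_{L^2(\Omega)}\lesssim E_0(1+t)^{-\frac s2-\beta}$.
\end{thm}

The norm in $Y_s$ need not be small, and the obstacle may have any shape. Since $L^p\hookrightarrow\dot B^{-s}_{2,\infty}$ for $1\le p<2$ and $s=n(\frac1p-\frac12)$, see \cite{XK}, we recover the heat kernel rates.
\begin{cor}
If $\Omega$ is exterior and $w_0\in L^p$, $1\le p\le2$, then $w$ decays in $H^\kappa$ like $t^{-\frac n2(\frac1p-\frac12)}$, while $\nabla w$ and $(I-\cP)w$ decay faster by a factor $t^{-1/2}$.
\end{cor}

\begin{rem}
The rates are those of \cite{XK} for $\R^n$. For $\cM\ne\{0\}$ and $0<s<n/2$, the rate $t^{-s/2}$ is attained. Take $\hat g=|\xi|^{s-n/2}\phi$ near $\xi=0$, with $0\ne\phi\in\cM$, and cut it off smoothly at high frequency. The mode $\xi$ loses a fraction $O(|\xi|^2t)$ of its energy, so $\|S_0(t)g\|\gtrsim t^{-s/2}$ for large $t$. Now cut $g$ off near the obstacle, multiply by a small constant, and apply (\ref{free}) and the last assertion of Theorem \ref{T3}.
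\end{rem}

In contrast with the Cauchy problem, the [SK] conditions alone do not suffice.
\begin{thm}\label{T4}
Let $0<\gamma<1$. There is a linear $4\times4$ problem (\ref{sys}) in the unit disc, with $L=\gamma I$ and non-characteristic boundary, that satisfies (H), (B) and (SK1)--(SK3) and has the following property. For some $w_0\in C_c^\infty(\Omega)$,
$$\|w(t)\|_{L^2}=e^{-\gamma t}\|w_0\|_{L^2},\qquad\int_0^\infty e^{-(1-\gamma)t}\|w(t)\|_{H^1}\,dt=\infty.$$
\end{thm}

\begin{rem}
We do not reach critical regularity, and we do not treat exterior domains in the plane or nonlinear boundary conditions. The passage from $H^{2\kappa}$ to $H^\kappa$ arises because a normal derivative counts twice at a characteristic boundary. The estimates themselves are proved in an anisotropic norm, without loss.
\end{rem}

Let us describe the proof and its debts. The compensating matrix is replaced by an inequality of Ne\v cas type, Lemma \ref{obs}. Such inequalities have been used for kinetic equations, for instance in \cite{AAMN}. The main new step is Lemma \ref{key}. Time derivatives control the propagating part of the solution, and we show that the dangerous commutators vanish to leading order on the remaining, static, part. This yields a damping estimate, in the sense of \cite{MZ}, in the anisotropic spaces of \cite{Gu,OSY,Se}. Decay outside an obstacle is obtained by cutting off and comparing with $S_0(t)$, as in \cite{KS}. Instead of expanding the resolvent, we commute with $t$. This is a time-dependent version of a resolvent identity of \textsc{Vodev} \cite{V}. The mechanism behind Theorem \ref{T4} is akin to the wave attractors of \cite{CS}.

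\medskip\noindent\textbf{Notations.} The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ on the set at hand. We write $\jt=1+|t|$ and $\langle\nabla\rangle=(1-\Delta)^{1/2}$, and $*$ is convolution on $(0,t)$. The relation $f\lesssim g$ means $f\le Cg$. For functions on $\Omega$, $O(a)$ denotes a term with $L^2$ norm at most $Ca$.

\section{Conormal derivatives and anisotropic norms}\label{s3}
Let $z$ be the distance to $\Gamma$. In a collar $\{z<z_0\}$ we extend $\nu$, $K$ and $\cB$ to be constant along the normals, and write $\partial_z=-\nu\cdot\nabla$. Let $\Pi=\Pi_1$, $\Pi_2$ and $\Pi_3$ be the orthogonal projections onto $K$, $\cB\ominus K$ and $\cB^\perp$. Set $w^I=(I-\Pi)w$. Choose cut-offs $\theta(z)$ and $\theta_1(z)$ supported in the collar, with $\theta=1$ near $\Gamma$ and $\theta_1=1$ near $\operatorname{supp}\theta$. Define
\begin{gather*}
\cN=\theta\partial_z,\qquad Z_j=\partial_{x_j}+\nu_j\cN\ \ (j\le n),\qquad Z_{n+1}=z\cN,\\
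\cZ_j=Z_j+\theta_1\sum_{i=1}^3\Pi_i(Z_j\Pi_i).
\end{gather*}
The $Z_j$ span the vector fields tangent to $\Gamma$, and
\begin{equation}\label{split}
A(v,\partial)=\sum_{j\le n}A^j(v)Z_j-A(v,\nu)\cN.
\end{equation}

A \emph{word} is a product of the \emph{letters} $\partial_t$ and $\cZ_j$, of weight one, and $\cN$, of weight two. It is \emph{conormal} if it does not contain $\cN$. Near $\operatorname{supp}\theta$ every letter commutes with the $\Pi_i$. Hence conormal words preserve the boundary condition.

The commutator $[\cZ_i,\cZ_j]$ is a combination of the $\cZ_l$ and $I$. The commutator $[\cZ_j,\cN]$ is a combination of $\cN$, the $\cZ_l$ and $I$. The coefficients are smooth and supported in the collar, and those of the letters are scalar. Thus reordering a word changes it by words of lower weight.

Let $A(\nu)^{-1}$ be the inverse on $K^\perp$, extended by zero. By (\ref{split}),
\begin{equation}\label{nor}
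\cN(I-\Pi)=\theta_1A(\nu)^{-1}\Big(\sum_{j\le n}A^jZ_j-A(\partial)\Big).
\end{equation}
Since $A(\nu)\cN=A(\nu)\cN(I-\Pi)$, we obtain, as in \cite{R},
\begin{equation}\label{com}
[\cZ_j,A(\partial)]=\sum_lC_l\cZ_l+C_0+C\cN(I-\Pi)=\sum_lC_l'\cZ_l+C_0'+C'A(\partial),
\end{equation}
with smooth matrices supported in the collar.

If $\Omega$ is exterior, fix $\ell$ so large that the obstacle and the collar lie in $\{|x|<\ell-1\}$, and put $\Omega_\ell=\Omega\cap\{|x|<\ell\}$. Let $\psi$ be smooth, equal to $0$ for $|x|\le\ell-1$ and to $1$ for $|x|\ge\ell-\frac12$. Define
$$|w|_\flat=\|Lw\|+\|w\|_{L^2(\Omega_\ell)}+\|\nabla\langle\nabla\rangle^{-1}(\psi w)\|.$$
If $\Omega$ is bounded, put $\Omega_\ell=\Omega$ and $|w|_\flat=\|w\|$.

At each time, $E_j(w)$ is the sum of $\|Dw\|$ over all words $D$ of weight at most $j$. We write $\cD_j=\cD_j(w)$ for the same sum with $\|w\|$ replaced by $|w|_\flat$. Finally, $X_j^k$ is the sum of $\|Dw\|$ over the words of weight exactly $j$ that contain $\cN$ at most $k$ times. From now on $m=2\kappa\ge2n+6$. We have
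\begin{equation}\label{sob}
\|w\|_{L^\infty}\lesssim E_{n+2}(w),\quad \|w\|_{H^\kappa}\lesssim E_m(w),\quad\|\nabla_{t,x}w\|_{H^{\kappa-1}}\lesssim\cD_m.
\end{equation}

Let $v$ be as in Theorem \ref{lin}, with $\sup_tE_m(v)\le\delta$ and $\delta$ small, and let $w\in C^\infty([0,T];H^\infty)$ solve (\ref{lv}). Then
\begin{equation}\label{pert}
w_t+A(\partial)w+Lw=f,\qquad f=-Qw-R(v)Lw,
\end{equation}
where
$$Q=(A^0(v)-I)\partial_t+\sum_{j\le n}(A^j(v)-A^j)Z_j+b\cN,\qquad b=A(\nu)-A(v,\nu).$$
By (B), $b\Pi=\Pi b=0$ on $\Gamma$.

\begin{lem}\label{prod}
(i) We have $E_{m-1}(f)\lesssim\delta\cD_m$, and $\|Df+QDw\|\lesssim\delta\cD_m$ for every word $D$ of weight at most $m$.

(ii) Let $1\le j\le m$. If $D$ has weight at most $j+1$ and contains $\cN$ exactly $k\ge1$ times, then
$$\|Dw^I\|\lesssim X_j^{k-1}+\cD_{j-1}+\delta\cD_m.$$
\end{lem}
\begin{proof}
Let $D$ be as in (ii). Write $D=D'\cN$ plus a combination of words of weight at most $j$, with coefficients supported in $\operatorname{supp}\theta$. To estimate $D'\cN w^I$, use (\ref{nor}) and substitute $A(\partial)w=f-w_t-Lw$. Among the other words, the conormal ones are bounded by $X_j^0+\cD_{j-1}$, and the rest are handled by induction on $j$. This gives
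\begin{equation}\label{pre}
\|Dw^I\|\lesssim X_j^{k-1}+\cD_{j-1}+E_{j-1}(f).
\end{equation}
So it suffices to prove (i).

Expand by Leibniz's rule either $Df$, with $D$ of weight at most $m-1$, or $Df+QDw$, with $D$ of weight at most $m$. Each term has the form $g\tilde Dw$. Here $g$ is a derivative, of some weight $i\le m$, of a coefficient in (\ref{pert}), and $\tilde D$ is a word of weight at most $m+2-i$. If $\tilde D$ is empty, then $g$ is supported in the collar or ends with the factor $L$. The coefficients vanish at $v=0$, so their $E_m$ norms are at most $C\delta$, by the chain rule and (\ref{sob}).

Suppose that $\tilde D$ has weight at most $m$. If $i\le m-n-2$, then $\|g\|_{L^\infty}\lesssim\delta$. Otherwise $\tilde D$ has weight at most $n+3$, and the second factor is bounded in $L^\infty$ by $\cD_{2n+5}$. In both cases the term is $O(\delta\cD_m)$.

In the remaining terms, $\tilde D$ has weight $m+1$ and contains $\cN$. Moreover, $g$ is a scalar multiple of $b$ or of its commutator with a conormal letter. Hence $g\Pi=0$ on $\Gamma$, and $g$ has Lipschitz norm at most $C\delta$. It follows that $|g\Pi|\lesssim\delta z$. Since $z\cN=\cZ_{n+1}$ has weight one, (\ref{pre}) gives
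$$\|g\tilde Dw\|\lesssim\delta\|z\tilde Dw\|+\delta\|\tilde Dw^I\|\lesssim\delta\big(\cD_m+E_{m-1}(f)\big).$$
Absorbing $\delta E_{m-1}(f)$ proves the first claim in (i), and then the second.
\end{proof}

\section{Decay estimates for the linearized problem}\label{s4}
This section uses (SK1)--(SK3), but neither (a) nor (b). Let $S(t)=e^{-t(\cA+L)}$. Put $\|\varphi\|_{1,\tau}=\|\nabla\varphi\|+\langle\tau\rangle\|\varphi\|$ on $H^1(\Omega)$, and let $\|\cdot\|_{-1,\tau}$ be the dual norm.

\begin{lem}\label{obs}
For $\tau\in\R$ and $u$ in the domain of $\cA$,
\begin{equation}\label{nec}
\|u\|\lesssim\|(I-\cP)u\|+\|(i\tau+\cA)u\|_{-1,\tau}+\|u\|_{-1,\tau}.
\end{equation}
The constant is independent of $\tau$ and depends on $L$ only through $\cM$.
\end{lem}
\begin{proof}
\underline{\textit{Step 1.}} By (SK1), compactness and homogeneity,
\begin{equation}\label{sym}
|(\tau,\xi)|\,|\phi|\lesssim|(\tau,\xi)|\,|(I-\cP)\phi|+|(\tau+A(\xi))\phi|.
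\end{equation}
By Plancherel's theorem, this proves (\ref{nec}) for $u$ supported away from $\Gamma$.

\underline{\textit{Step 2.}} Fix $x_0\in\Gamma$. For $\zeta=(\tau,\eta)$, let $P_\zeta=i\tau-A(\nu(x_0))\partial_z+iA(\eta)$. For $u\in L^2(\R_+)$, let $\Lambda_u$ be the functional $\varphi\mapsto(u,P_\zeta\varphi)$ on $H^1(\R_+)$. Set
$$[u]_\zeta=\sup\big\{|\Lambda_u\varphi|:\ \varphi(0)\in\cB^*(x_0),\ \|\varphi'\|+\langle\zeta\rangle\|\varphi\|\le1\big\}.$$
We claim that
\begin{equation}\label{half}
\|u\|\lesssim\|(I-\cP)u\|+[u]_\zeta\qquad(|\zeta|=1).
\end{equation}
Applying (\ref{sym}) to the extension of $u$ by zero, we get
\begin{equation}\label{full}
\|u\|\lesssim\|(I-\cP)u\|+\|\Lambda_u\|.
\end{equation}

If (\ref{half}) fails, there are unit vectors $u_j$ and points $\zeta_j\to\zeta$ for which its right side tends to zero. We may replace $\zeta_j$ by $\zeta$. The functionals $\Lambda_{u_j}$ are bounded and tend to zero on a closed subspace of finite codimension, so a subsequence converges in norm. By (\ref{full}), the corresponding $u_j$ converge in $L^2$. The limit is nonzero and satisfies $Lu=0$, $P_\zeta u=0$ and the boundary condition. For $\eta\ne0$ this contradicts (SK2). For $\eta=0$, the equation $i\tau u=A(\nu)u'$ has no nonzero solution in $L^2(\R_+)$. This proves the claim.

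By scaling, (\ref{half}) holds for all $|\zeta|\ge1$. For $|\zeta|<1$, use it at a fixed unit vector $\zeta_0$. Since $P_\zeta-P_{\zeta_0}$ is a bounded matrix, the cost is the norm of $u$ in the dual of $H^1(\R_+)$.

Now take the Fourier transform in the tangential variables. In the half-space $\{x\cdot\nu(x_0)<0\}$, every $U\in L^2$ satisfies
\begin{equation}\label{hs}
\|U\|\lesssim\|(I-\cP)U\|+\sup_\varphi|(U,(i\tau+A(\partial))\varphi)|+\|U\|_{-1,\tau}.
\end{equation}
The supremum is over $\varphi$ with $\|\varphi\|_{1,\tau}\le1$ and boundary values in $\cB^*(x_0)$.

\underline{\textit{Step 3.}} Flatten $\Gamma$ near $x_0$ by a diffeomorphism $\Phi$ with $D\Phi(x_0)=I$. Choose smooth matrices $M(x)$ with $M(x_0)=I$ and $M(x)\cB^*(x_0)=\cB^*(x)$ on $\Gamma$. Let $\chi$ be a cut-off supported within distance $\rho$ of $x_0$, and put $U=(\chi u)\circ\Phi^{-1}$.

For $\varphi$ as in (\ref{hs}), the function $\tilde\varphi=\chi M(\varphi\circ\Phi)$ lies in $\cB^*$ on $\Gamma$. Therefore $(u,(i\tau+A(\partial))\tilde\varphi)=-((i\tau+\cA)u,\tilde\varphi)$. The left side differs from $(U,(i\tau+A(\partial))\varphi)$ by at most $C\rho\|\chi u\|+C_\chi\|u\|_{-1,\tau}$. For small $\rho$ the first of these errors is absorbed in (\ref{hs}). So $\|\chi u\|$ is bounded by the right side of (\ref{nec}). A finite covering of $\Gamma$, together with Step 1, completes the proof.
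\end{proof}

\begin{lem}\label{glob}
Let $u$ be in the domain of $\cA$. If $\Omega$ is bounded, suppose that $u\perp\cM_\Gamma$. Then, uniformly in $\tau\in\R$,
$$|u|_\flat\lesssim\|Lu\|+\|(i\tau+\cA)u\|.$$
\end{lem}
\begin{proof}
For large $|\tau|$, the last term of (\ref{nec}) can be absorbed, and $|u|_\flat\lesssim\|u\|$. Let $\tau$ be bounded. In the exterior case, (\ref{sym}) applied to $\psi u$ gives
$$|u|_\flat\lesssim\|Lu\|+\|(i\tau+\cA)u\|+\|u\|_{L^2(\Omega_\ell)}.$$
In the bounded case this is trivial.

So, if the lemma fails, there are $\tau_j\to\tau$ and $u_j$ with $\|u_j\|_{L^2(\Omega_\ell)}=1$, with $|u_j|_\flat$ bounded, and with $Lu_j\to0$ and $(i\tau_j+\cA)u_j\to0$. In the exterior case, Sobolev's inequality shows that $u_j$ is bounded in $L^2+L^{2n/(n-2)}$. In both cases every weak limit is constant by (SK3), and hence zero.

Let $\chi$ have bounded support and equal one on $\Omega_\ell$. By Rellich's theorem, $\chi u_j$ and $A(\nabla\chi)u_j$ tend to zero in the dual of $H^1(\Omega)$. Then (\ref{nec}) gives $\|\chi u_j\|\to0$, a contradiction.
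\end{proof}

\begin{prop}\label{bdd}
Let $\Omega$ be bounded. Then $S(t)$ is the identity on $\cM_\Gamma$, and it decays exponentially on the invariant subspace $\cM_\Gamma^\perp\subset L^2(\Omega)$.
\end{prop}
\begin{proof}
A contraction has the same fixed vectors as its adjoint, so $\cM_\Gamma^\perp$ is invariant. We have $\|Lu\|^2\lesssim\mathrm{Re}((i\tau+\cA+L)u,u)$. Hence Lemma \ref{glob} gives $\|u\|\lesssim\|(i\tau+\cA+L)u\|$ on $\cM_\Gamma^\perp$. Boundary points of the spectrum are approximate eigenvalues, so the resolvent exists and is bounded on the imaginary axis. For a contraction semigroup in a Hilbert space, this implies exponential decay \cite{P}.
\end{proof}

Now let $\Omega$ be exterior. By \cite{SK,UKS}, the symbol of $S_0(t)$ is bounded by $C\exp(-ct|\xi|^2/(1+|\xi|^2))$. Solving the equation for $(I-\cP)\hat w$ gains a factor $|\xi|$ at low frequency, up to an exponentially decaying term. Summing over dyadic blocks as in \cite{XK}, we have, for $0\le s\le n/2$ and $\|g\|_{Y_s}\le1$,
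\begin{equation}\label{free}
\begin{gathered}
\|S_0(t)g\|\lesssim\jt^{-\frac s2},\qquad\|S_0(t)g\|_{L^2(|x|<\ell)}\lesssim\jt^{-\frac s2-\frac n4},\\
\|\nabla\langle\nabla\rangle^{-1}S_0(t)g\|+\|LS_0(t)g\|\lesssim\jt^{-\frac{s+1}2}.
\end{gathered}
\end{equation}
Note that $L^1\cap L^2\subset Y_{n/2}\subset Y_s$.

Recall that $\jt^{-a}*\jt^{-b}$ is bounded by $C\jt^{-\min(a,b)}$ if $\max(a,b)>1$, and by $C\jt^{1-a-b}$ if $\max(a,b)<1$. In the borderline case there is a logarithmic loss. Since $n\ge3$, it follows that
\begin{equation}\label{conv}
\jt^{-\frac n4-\frac12}*\jt^{-\frac{s+1}2}\lesssim\jt^{-\frac{s+1}2},\qquad\jt^{-\frac n4}*\jt^{-\frac{s+1}2}\lesssim\jt^{-\frac s2-\beta}.
\end{equation}
Here $\beta=0$ if $s=n/2$. If $s<n/2$, we fix $\beta>0$ small.

\begin{prop}\label{ext}
Let $\Omega$ be exterior, $0\le s\le n/2$ and $\|g\|_{Y_s}\le1$. Then
$$|S(t)g|_\flat\lesssim\jt^{-\frac{s+1}2},\qquad\|S(t)g-S_0(t)g\|_{L^2(\Omega)}\lesssim\jt^{-\frac s2-\beta}.$$
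In particular, $\|S(t)g\|\lesssim\jt^{-s/2}$.
\end{prop}
\begin{proof}
\underline{\textit{Step 1.}} Let $y_t+(\cA+L)y=F$ on $[0,T]$, with $F$ supported in $\Omega_\ell$. The energy inequality gives
$$\sup_t\|y\|^2+\int_0^T\|Ly\|^2dt\lesssim\|y(0)\|^2+\int_0^T\|F\|\,|y|_\flat\,dt.$$
Multiply $y$ by a cut-off in time equal to one on $[1,T-1]$, take the Fourier transform in $t$, and apply Lemma \ref{glob}. This bounds $\int|y|_\flat^2$ by $\sup\|y\|^2+\int(\|Ly\|^2+\|F\|^2)$. Hence, uniformly in $T$,
\begin{equation}\label{loc}
\int_0^T|y|_\flat^2\,dt\lesssim\|y(0)\|^2+\int_0^T\|F\|^2dt.
\end{equation}

\underline{\textit{Step 2.}} Put $w=S(t)g$ and $A_\psi=A(\nabla\psi)$. For every $g\in L^2$,
\begin{equation}\label{duh}
\psi w(t)=S_0(t)\psi g+\int_0^tS_0(t-t')A_\psi w(t')\,dt'.
\end{equation}
For the moment, let $g$ be supported in $\Omega_\ell$, with $\|g\|=1$. Define
$$h(t)=tS_0(t)\psi g+\int_0^t(t-t')S_0(t-t')A_\psi w(t')\,dt'.$$
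Then $h_t+A(\partial)h+Lh=\psi w$ in $\R^n$, and $h(0)=0$. Therefore $y=tw-\psi h$ satisfies
\begin{equation}\label{tw}
y_t+(\cA+L)y=(1-\psi^2)w-A_\psi h,\qquad y(0)=0,
\end{equation}
and the source is supported in $\Omega_\ell$.

Let $p(t)$ and $q(t)$ be the $L^2(\Omega_\ell)$ norms of $w$ and $h$. Let $k(t)=\jt^{1-n/2}\le\jt^{-1/2}$. By (\ref{free}), (\ref{loc}) and (\ref{tw}),
$$q\lesssim k+k*p,\qquad\|p\|_{L^2(0,\infty)}\lesssim1,\qquad\|tp\|_{L^2(0,T)}\lesssim1+\|q\|_{L^2(0,T)}.$$
Take $T\ge2$. Young's inequality, with $k$ in $L^1(0,T)$ and $p$ in $L^2$, gives $\|tp\|_{L^2(0,T)}\lesssim T^{1/2}$. Summing over dyadic intervals, $\|p\|_{L^1(0,T)}\lesssim\log T$. Young's inequality, now with $k$ in $L^2(0,T)$ and $p$ in $L^1(0,T)$, gives
$$\|tp\|_{L^2(0,T)}\lesssim(\log T)^{3/2}.$$

The same bound holds with $\ell+1$ in place of $\ell$. The energy inequality for a spatial cut-off of $w$ shows that $p(t)\lesssim\int_{t-1}^t\|w\|_{L^2(\Omega_{\ell+1})}$. Thus, if $G(t)$ denotes the supremum of $p(t)$ over all such $g$, then $G(t)\lesssim\jt^{-7/8}$.

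\underline{\textit{Step 3.}} Duhamel's formula for (\ref{tw}) gives
$$tG\lesssim\bar q+G*(G+\bar q),\qquad\bar q=k+k*G.$$
From $G\lesssim\jt^{-7/8}$ we get $\bar q\lesssim\jt^{-3/8}$, and then $G\lesssim\jt^{-5/4}$. If $G\lesssim\jt^{-a}$ with $a>1$, the same inequality gives $G\lesssim\jt^{-1-\min(a,\,n/2-1)}$. After finitely many steps,
\begin{equation}\label{led}
G(t)\lesssim\jt^{-n/2}.
\end{equation}

\underline{\textit{Step 4.}} Let $g\in Y_s$. The function $w-\psi S_0(t)g$ solves the exterior problem with initial value $(1-\psi)g$ and source $-A_\psi S_0(t)g$. Both are supported in $\Omega_\ell$. By (\ref{free}) and (\ref{led}),
$$\|w(t)\|_{L^2(\Omega_\ell)}\lesssim\jt^{-\frac s2-\frac n4}\le\jt^{-\frac{s+1}2}.$$
Insert this in (\ref{duh}). The functions $A_\psi w$ and $(1-\psi)g$ have bounded support, so (\ref{free}) applies to them with $s=n/2$. Both assertions now follow from (\ref{conv}).
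\end{proof}

\section{Decay estimates for the nonlinear problem}\label{s5}
The first lemma shows that the commutators (\ref{com}), although of top order, are negligible compared with the damping. Write $\|\nabla_cq\|^2=\sum_l\|\cZ_lq\|^2$.

\begin{lem}\label{key}
Assume (SW), and let $\cZ$ be one of the $\cZ_j$. For each $\lambda>0$ there is $C_\lambda$ such that every $q\in H^\infty(\Omega)$ lying in $\cB$ on $\Gamma$ satisfies
\begin{equation}\label{keyi}
\big|([\cZ,A(\partial)]q,\cZ q)\big|\le\lambda\|\nabla_cq\|^2+C_\lambda\big(\|A(\partial)q\|^2+\|q\|^2_{L^2(\Omega_\ell)}\big).
\end{equation}
Without (SW), the inequality holds for some $\lambda$ that is independent of $L$.
\end{lem}
\begin{proof}
The last assertion is immediate from (\ref{com}). For the first, put $M=\|\nabla_cq\|+\|A(\partial)q\|+\|q\|$. We show that, if $q$ is supported within a small distance $\rho$ of a point $x_0\in\overline\Omega$, then the left side of (\ref{keyi}) is at most
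\begin{equation}\label{aim}
C(x_0)\big\{\rho M^2+M(\|A(\partial)q\|+\|q\|)\big\}.
\end{equation}
This suffices. Indeed, choose $\rho=\rho(x_0)$ with $C(x_0)\rho\ll\lambda$, and take finitely many subordinate cut-offs with $\sum\chi_i^2\le1$ everywhere and $\sum\chi_i^2=1$ on the support of the commutator. Every term in which a cut-off is differentiated contains a factor $\|q\|_{L^2(\Omega_\ell)}$.

\underline{\textit{Case 1} ($x_0\in\Omega$).} Here $\|\nabla q\|\lesssim M$, so freezing coefficients at $x_0$ costs $C\rho M^2$. Up to a factor $i$, the principal symbol of the commutator is $C(\xi)=A(\xi')+[G,A(\xi)]$, where $\xi'$ is linear in $\xi$ and $G$ is a matrix. By (\ref{flat}), $\Pi(\xi)C(\xi)\Pi(\xi)=0$. Constant rank gives $|\xi|\,|(I-\Pi(\xi))\phi|\lesssim|A(\xi)\phi|$. Hence $|C(\xi)\phi\cdot\bar\phi|\lesssim|A(\xi)\phi|\,|\phi|$, and Plancherel's theorem gives (\ref{aim}).

\underline{\textit{Case 2} ($x_0\in\Gamma$).} Use coordinates $(y,z)$, with $y$ constant along the normals, and an orthonormal frame depending on $y$ in which the $\Pi_i$ are constant. Writing $\partial_\alpha=\partial/\partial y_\alpha$, we have
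$$A(\partial)=J(y)\partial_z+\sum_\alpha B_\alpha\partial_\alpha+B_0,\qquad\cZ=\sum_\alpha a_\alpha\partial_\alpha+a\,z\partial_z+G.$$
The functions $a_\alpha$ and $a$ are scalar, and $G$ commutes with the $\Pi_i$. Moreover $\Pi J=J\Pi=0$, and $\Pi B_\alpha\Pi=0$ by (\ref{flat}). By (\ref{nor}),
\begin{equation}\label{small}
\|\partial_zq^I\|\lesssim M,\qquad\|z\partial_zq^I\|\lesssim\rho M.
\end{equation}

Terms of order zero and terms containing $z\partial_\alpha$ obey (\ref{aim}). Apart from these, $[\cZ,A(\partial)]$ is a combination with scalar coefficients of the operators
\begin{itemize}
\item[(1)] $(\partial_\alpha J)\partial_z+\sum_\beta(\partial_\alpha B_\beta)\partial_\beta$;
\item[(2)] $[G,J]\partial_z+\sum_\beta[G,B_\beta]\partial_\beta$;
\item[(3)] $J\partial_z$;
\item[(4)] $JX$ and $B_\beta X$, where $X=\partial_\alpha$ or $X=z\partial_z$.
\end{itemize}
In this list every matrix coefficient $H$ satisfies $\Pi H\Pi=0$, and the coefficients of $\partial_z$ satisfy $\Pi H=H\Pi=0$. We may therefore freeze them, and the Jacobian, at $x_0$, at a cost $C\rho M^2$. It remains to pair these operators, applied to $q$, with $\partial_\gamma q$ and with $z\partial_zq$.

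Consider first a term $(HXq,X'q)$ in which $X$ or $X'$ is $z\partial_z$. If $X=\partial_z$, both factors involve only $q^I$, and (\ref{small}) applies. Otherwise split the term so that one of the factors involves only $q^I$. If $z\partial_z$ does not act on that factor, exchange $X$ and $X'$ by two integrations by parts, which produce no boundary terms. By (\ref{small}), the result is at most $C(\rho M^2+M\|q\|)$.

For the other terms, take the Fourier transform in $y$. Let $\cA_\eta=J\partial_z+iB(\eta)$, where $B(\eta)=\sum B_\alpha\eta_\alpha$, with coefficients frozen at $x_0$. This is the boundary symbol, written in our frame. Let $\mathcal C$ be the transform of one of the operators (1)--(4), with $X=\partial_\alpha$. Then $\|\mathcal Cu\|\lesssim\|\cA_\eta u\|+|\eta|\|u\|$. We claim that
\begin{equation}\label{null}
(\mathcal Ck,k')=0\qquad\text{for all }k,k'\in\ker\cA_\eta.
\end{equation}

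The function $Jk(z)\cdot\overline{k'(z)}$ has zero derivative and is integrable, so it vanishes. This proves (\ref{null}) for $J\partial_\alpha$. Taking $k'=k$, we see that $k^I(0)$ is a null vector of the form $J$, which is semidefinite on $\cB$. Hence $Jk(0)\perp\cB$, and integration by parts gives
\begin{equation}\label{coker}
(\cA_\eta u,k)=0\qquad\text{for every }u\text{ in the domain}.
\end{equation}
Since $G$ preserves the domain, (\ref{coker}) proves (\ref{null}) for the operator (2).

Next, move $y$ or $\eta$ along a line with parameter $\sigma$. We obtain boundary symbols $\cA^\sigma$ with a common domain and $\cA^0=\cA_\eta$. As $\|\cA^\sigma k'\|\lesssim|\sigma|$, condition (SW) provides $k'_\sigma\in\ker\cA^\sigma$ with $k_\sigma'\to k'$. By (\ref{coker}) for $\cA^\sigma$, we have $(\sigma^{-1}\cA^\sigma k,k_\sigma')=0$. Letting $\sigma\to0$ proves (\ref{null}) for the operator (1) and for $B_\beta\partial_\alpha$. Finally $J\partial_zk=-iB(\eta)k$, so (\ref{null}) also holds for (3).

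Now write $u=k+u'$, where $k$ is the orthogonal projection of $u$ onto $\ker\cA_\eta$. By (SW), $|\eta|\|u'\|\lesssim\|\cA_\eta u\|$. By (\ref{null}),
$$|(\mathcal Cu,u)|=|(\mathcal Ck,u')+(\mathcal Cu',u)|\lesssim\|\cA_\eta u\|\,\|u\|.$$
Take $u=\hat q(\eta,\cdot)$, multiply by $|\eta|$ and integrate in $\eta$. The frozen operator applied to $q$ has norm at most $C(\|A(\partial)q\|+\rho M+\|q\|)$, so we obtain (\ref{aim}).
\end{proof}

In the next two propositions, $v$ and $w$ are as in (\ref{pert}), with $\delta$ sufficiently small. The constants do not depend on $v$ or $T$. For an interval $\mathcal I=[t_0,t_1]\subset[0,T]$, write $\tn{g}^2=\sup_{\mathcal I}g^2+\int_{\mathcal I}g^2dt$.

\begin{prop}\label{damp}
Uniformly in $\mathcal I$, we have $\tn{\cD_m}\lesssim\cD_m(t_0)+\tn{\,|w|_\flat}$.
\end{prop}
\begin{proof}
Fix $1\le j\le m$ and put $\fr=\cD_{j-1}+\delta\cD_m$. We shall prove
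\begin{equation}\label{ind}
\tn{\cD_j}\lesssim\cD_m(t_0)+\tn{\fr}.
\end{equation}
Since $\cD_0=|w|_\flat$, the proposition follows by induction on $j$ and absorption of $\delta\tn{\cD_m}$.

\underline{\textit{Step 1} (energy estimate for conormal words).} Let $W_a^2$ be the sum of $\|Dw\|^2$ over the conormal words of weight $j$ with exactly $a$ spatial letters, and put $W_{-1}=0$. Define $\widetilde W_a$ in the same way from $(I-\cP)Dw$.

If $q=D'w$ with $D'$ conormal of weight $j-1$, then (\ref{pert}), (\ref{com}) and Lemma \ref{prod} give
\begin{equation}\label{qq}
\|q_t+A(\partial)q\|+\|q\|_{L^2(\Omega_\ell)}\lesssim\fr.
\end{equation}
Let $u=Dw$ be one of the terms of $W_a$. It lies in $\cB$ on $\Gamma$ and, by Lemma \ref{prod}(i),
$$A^0(v)u_t+A(v,\partial)u+Lu=-[D,A(\partial)+L]w+O(\delta\cD_m).$$
Let $\cZ_{(i)}$, $1\le i\le a$, be the spatial letters of $D$. Let $q_i$ be obtained from $Dw$ by deleting $\cZ_{(i)}$. Iterated commutators have the first form in (\ref{com}), so Lemma \ref{prod}(ii) gives
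$$[D,A(\partial)+L]w=\sum_i[\cZ_{(i)},A(\partial)]q_i+O(\fr),\qquad u=\cZ_{(i)}q_i+O(\fr).$$
Here $\|\nabla_cq_i\|\le W_a$, and $\|A(\partial)q_i\|\lesssim W_{a-1}+\fr$ by (\ref{qq}).

Multiply the equation by $u$, sum over $D$ and apply Lemma \ref{key}. The boundary terms are nonnegative by (B). Let $\mu$ be the least positive eigenvalue of $L$. We obtain
\begin{equation}\label{en}
\sup_{\mathcal I}W_a^2+\mu\int_{\mathcal I}\widetilde W_a^2\le CW_a(t_0)^2+\lambda\int_{\mathcal I}W_a^2+C_\lambda\int_{\mathcal I}(W_{a-1}^2+\fr^2).
\end{equation}
Under (a), $\lambda>0$ is arbitrary. Under (b), $\lambda$ is a fixed number independent of $\varepsilon$, while $\mu$ is proportional to $1/\varepsilon$.

\underline{\textit{Step 2} (recovery of the undamped components).} Let $\sigma>0$. Let $\chi(t)$ be a smooth cut-off supported in $\mathcal I$, equal to one except on two intervals of length $\sigma$. If $|\mathcal I|\le2\sigma$, take $\chi=0$. Denote by $\|\cdot\|_{-1}$ the dual norm of $H^1(\R\times\Omega)$. By Lemma \ref{obs} and the Fourier transform in $t$,
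$$\|\chi u\|\lesssim\|(I-\cP)\chi u\|+\|(\partial_t+A(\partial))(\chi u)\|_{-1}+\|\chi u\|_{-1}.$$
Write $u=Xq$, with $X$ a conormal letter. Then
$$(\partial_t+A(\partial))(\chi u)=\chi'u+\chi X(q_t+A(\partial)q)-\chi[X,A(\partial)]q.$$
Conormal letters can be integrated by parts without boundary terms. Use the second form in (\ref{com}), and write $A(\partial)q=(q_t+A(\partial)q)-q_t$. By (\ref{qq}), the last two terms are at most $C_\sigma\|\fr\|_{L^2(\mathcal I)}$ in the norm $\|\cdot\|_{-1}$.

The same bound holds for $\chi u$ and $\chi'u$ whenever $\|q\|\lesssim\fr$, that is, unless $j=1$ and $\Omega$ is exterior. In that case split $q=w=(1-\psi)w+\psi w$. The first part is $O(|w|_\flat)$. For the second, $\|\nabla(\psi w)\|_{H^{-1}}\lesssim|w|_\flat$ and
$$\partial_t(\psi w)=-A(\partial)(\psi w)+A(\nabla\psi)w+\psi(f-Lw).$$
So the bound holds in this case too. We conclude that
\begin{equation}\label{ob}
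\int_{\mathcal I}W_a^2\le C_1\int_{\mathcal I}\widetilde W_a^2+2\sigma\sup_{\mathcal I}W_a^2+C_\sigma\int_{\mathcal I}\fr^2,
\end{equation}
with $C_1$ independent of $\sigma$ and $\varepsilon$.

We can arrange that $(C_1/\mu+2\sigma)\lambda\le\frac12$. Under (a) we take $\lambda$ small. Under (b) we take $\sigma$ and $\varepsilon_0$ small. Then (\ref{en}) and (\ref{ob}) give $\tn{W_a}\lesssim\cD_m(t_0)+\tn{W_{a-1}}+\tn{\fr}$. By induction on $a$,
\begin{equation}\label{k0}
\tn{X_j^0}\lesssim\cD_m(t_0)+\tn{\fr}.
\end{equation}
(If $L=0$, then (SK1) fails, so $\mu$ is well defined.)

\underline{\textit{Step 3} (normal derivatives).} Let $D$ have weight $j$ and contain $\cN$ exactly $k\ge1$ times. Lemma \ref{prod}(ii), with $j-1$ in place of $j$, gives $\|Dw^I\|\lesssim\fr$. It remains to estimate $u=\Pi Dw=D\Pi w$.

By (\ref{flat}), the operator $\Xi=\Pi A(\partial)\Pi$ has order zero in the collar. It is formally skew-adjoint, so it is a skew-symmetric matrix. Since $\Pi A(\nu)=0$, the operator $\Pi A(\partial)$ involves only the $Z_l$. Lemma \ref{prod}(ii) therefore gives
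$$D\Pi A(\partial)w=\Xi u+O(X_j^{k-1}+\fr).$$
The same lemma gives $\Pi QDw^I=O(\delta\cD_m)$, because $|\Pi b|\lesssim\delta z$ and $z\cN$ has weight one. Applying $\Pi D$ to (\ref{pert}) and using Lemma \ref{prod}(i), we get
$$u_t+\Pi Qu+\Xi u+\Pi Lu=O(X_j^{k-1}+\fr).$$

By (SK1), $K\cap\cM=\{0\}$, so $L$ is positive definite on $K$. Multiply by $u$. There is no boundary term, since $\Pi b\Pi=0$ on $\Gamma$. For small $\delta$,
$$\frac d{dt}(A^0(v)u,u)+c\|u\|^2\lesssim(X_j^{k-1})^2+\fr^2.$$
Hence $\tn{X_j^k}\lesssim\cD_m(t_0)+\tn{X_j^{k-1}}+\tn{\fr}$. Induction on $k$, starting from (\ref{k0}), proves (\ref{ind}).
\end{proof}

Let $\mathcal I$ have length $T_0\ge1$. By Proposition \ref{damp}, there is $t'\in\mathcal I$ with $\cD_m(t')\lesssim T_0^{-1/2}\cD_m(t_0)+\sup_{\mathcal I}|w|_\flat$. Apply the proposition again on $[t',t_1]$, and fix $T_0$ large. This gives
\begin{equation}\label{step}
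\cD_m(t_0+T_0)\le\tfrac12\cD_m(t_0)+C\sup_{[t_0,t_0+T_0]}|w|_\flat.
\end{equation}

\begin{prop}\label{wt}
Let $w_0=w(0)$ and $e_0=E_m(w)(0)$.

(i) If $\Omega$ is exterior and $0\le s\le n/2$, then
$$\jt^{\frac{s+1}2}\cD_m(t)+\jt^{\frac s2}\|w(t)\|+\jt^{\frac s2+\beta}\|w(t)-S_0(t)w_0\|_{L^2(\Omega)}\lesssim e_0+\|w_0\|_{Y_s}.$$

(ii) If $\Omega$ is bounded, let $\bar w(t)$ be the orthogonal projection of $w(t)$ onto $\cM_\Gamma$. Let $\mathcal Y(t)$ be the value of $E_m(w-c)$ at time $t$ for the constant $c=\bar w(t)$. Then, for some $\gamma>0$,
$$\mathcal Y(t)+|\bar w'(t)|\lesssim e^{-\gamma t}e_0.$$

In both cases $\sup_tE_m(w)\lesssim e_0$.
\end{prop}
\begin{proof}
(i) Let $\mathcal E=\sup_{t\le T}\jt^{(s+1)/2}\cD_m(t)$. Iterating (\ref{step}), and using Proposition \ref{damp} on the last incomplete interval, we get
$$\mathcal E\lesssim e_0+\sup_{t\le T}\jt^{\frac{s+1}2}|w(t)|_\flat.$$
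Since $|f|\lesssim|v|(|\nabla_{t,x}w|+|Lw|)$, we have $\|f\|_{Y_{n/2}}\lesssim\|f\|_{L^1\cap L^2}\lesssim\delta\cD_m$. Now
\begin{equation}\label{D}
w(t)=S(t)w_0+\int_0^tS(t-t')f(t')\,dt'.
\end{equation}
Proposition \ref{ext} and (\ref{conv}) give $\jt^{(s+1)/2}|w|_\flat\lesssim\|w_0\|_{Y_s}+\delta\mathcal E$. For small $\delta$, uniformly in $s$, this bounds $\mathcal E$. The two $L^2$ estimates follow from (\ref{D}) and the second inequality in (\ref{conv}).

(ii) For $c\in\cM_\Gamma$, the function $w-c$ also solves (\ref{lv}), with the same $f$. Hence $\|f\|\lesssim\delta\mathcal Y$. By (\ref{D}) and Proposition \ref{bdd}, $|\bar w'|\lesssim\delta\mathcal Y$ and, for some $\gamma_0>0$,
$$\|w(t)-\bar w(t)\|\lesssim e^{-\gamma_0t}e_0+\delta\int_0^te^{-\gamma_0(t-t')}\mathcal Y(t')\,dt'.$$
Apply (\ref{step}) to $w-\bar w(t_0)$. With suprema over $[t_0,t_0+T_0]$, this gives
$$\mathcal Y(t_0+T_0)\le\tfrac12\mathcal Y(t_0)+C\sup\|w-\bar w\|+C\delta\sup\mathcal Y.$$
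At intermediate times, Proposition \ref{damp} gives the same bound with $C$ in place of $\frac12$. Choose $0<\gamma<\gamma_0$ with $e^{\gamma T_0}\le\frac32$. Iteration yields $\sup e^{\gamma t}\mathcal Y\lesssim e_0+\delta\sup e^{\gamma t}\mathcal Y$, which proves (ii).

The last assertion follows from (ii), and from (i) with $s=0$.
\end{proof}

\noindent\textbf{\textit{Proofs of Theorems \ref{T1}--\ref{T3}.}}
Fix $\delta$ as above. Let $\mathcal V_T$ be the set of $v\in C^\infty([0,T];H^\infty)$ such that
$$v\in\cB\ \text{on }\Gamma,\qquad\partial_t^kv(0)=w_k\ \ (k\ge0),\qquad\sup_{t\le T}E_m(v)\le\delta.$$
For such $v$ we have $E_m(v)(0)\lesssim\|w_0\|_{H^m}$. By Borel's construction, $\mathcal V_T$ is nonempty for small $T$, provided that $\delta_0$ is small.

For $v\in\mathcal V_T$, the formal time derivatives at $t=0$ for (\ref{lv}) are again the $w_k$. Theorem \ref{lin} therefore provides a smooth solution $\Psi(v)$ with initial value $w_0$. By Proposition \ref{wt},
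$$\sup_{t\le T}E_m(\Psi(v))\le C\|w_0\|_{H^m},$$
with $C$ independent of $T$. So $\Psi$ maps $\mathcal V_T$ into itself if $\delta_0$ is small.

To reach large times, extend $u=\Psi(v)$ to $[0,2T]$ by
$$u(T+t)=\sum_{i=1}^{m+1}c_i\,u(T-t/i),\qquad\text{where }\sum_ic_i(-1/i)^k=1\ \text{ for }0\le k\le m.$$
The extension is $C^m$ in time and lies in $\cB$ on $\Gamma$. Its $E_m$ norm has increased by a factor that depends only on $m$. Smoothing it in $t$ near $T$ gives an element of $\mathcal V_{2T}$, if $\delta_0$ is small, independently of $T$. Hence $\mathcal V_T$ is nonempty for every $T$.

Fix $T$, take $w^{0}\in\mathcal V_T$, and set $w^{k+1}=\Psi(w^k)$. The iterates are uniformly Lipschitz and their differences lie in $\cB$ on $\Gamma$. The $L^2$ energy estimate gives
$$\|w^{k+1}(t)-w^k(t)\|\le C_T\int_0^t\|w^k-w^{k-1}\|\,dt'.$$
So $w^k$ converges in $C([0,T];L^2)$. It is bounded in $H^\kappa((0,T)\times\Omega)$, and hence converges in $C^1$ to a solution of (\ref{sys}). The same energy estimate proves uniqueness, so the solutions for different $T$ agree.

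The bounds of Proposition \ref{wt} hold uniformly for the iterates. By (\ref{sob}) and weak lower semicontinuity they pass to the limit. This gives Theorems \ref{T1} and \ref{T3}, and also Theorem \ref{T2} with $w_\infty=\lim_{t\to\infty}\bar w(t)$. \hfill$\square$

\section{Applications}\label{s6}
We first justify the criteria of Sect.~\ref{s2}. The algebraic argument in part (ii) is the one used by \textsc{Smith} \cite{Sm} for overdetermined systems.

\medskip\noindent\textbf{\textit{Proof of Proposition \ref{crit}.}}
(i) By scaling, we may take $|\eta|=1$. By isotropy, each $\cA_{x,\eta}$ is unitarily equivalent to one of finitely many operators. It therefore suffices to show that each has closed range.

On the whole line, $-A(\nu)\partial_z+iA(\eta)$ has closed range, because the nonzero eigenvalues of $A(\xi)$ are at least $c|\xi|$ in modulus. The condition $A(\nu)u(0)=0$ defines a restriction of finite codimension, which splits into a direct sum over the two half-lines. The operator $\cA_{x,\eta}$ is a finite-dimensional extension of one summand. These operations preserve closedness of the range.

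(ii) Condition (SK1) is clear. Fix $\tau$, and consider the maximal minors $p(\xi)$ of the $2N\times N$ matrix with blocks $\tau+A(\xi)$ and $L$. By Cramer's rule, a function $u$ as in (SK3) satisfies $p(-i\partial)u=0$ for each of them.

If $\tau\ne0$, the minors have no common complex zero, and the Nullstellensatz gives $u=0$. If $\tau=0$, their only possible common zero is the origin. The ideal then contains all monomials of high degree, so $u$ is a polynomial. In the exterior case it must vanish.

For (SK2), restrict the minors to the complex line $\eta+\mathbb C\nu$. This line misses the origin, so the restricted minors have no common zero, and again $u=0$. \hfill$\square$

\medskip
Consider now a compressible gas in which the stress and the entropy flux $J$ relax to the laws of Newton and Fourier:
\begin{equation}\label{nsf}
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho\dot u+\nabla p=\operatorname{div}S_1+\nabla S_2,\\
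\rho\dot{\mathsf s}+\operatorname{div}J=\vartheta^{-1}\big(|S_1|^2/(2\mu_1)+S_2^2/\mu_2+|J|^2/\mu_3\big),\\
\tau_1\rho\dot S_1+S_1=\mu_1\big(\nabla u+\nabla u^\top-\tfrac2n(\operatorname{div}u)I\big),\\
\tau_2\rho\dot S_2+S_2=\mu_2\operatorname{div}u,\\
\tau_3\rho\dot J+J=-\mu_3\nabla\vartheta.
\end{cases}
\end{equation}
The dot denotes $\partial_t+u\cdot\nabla$. The tensor $S_1$ is symmetric and traceless, and $\tau_i,\mu_i$ are positive constants. The density and the entropy are given by $1/\rho=\mathsf g_p$ and $\mathsf s=-\mathsf g_\vartheta$, where the Gibbs potential $\mathsf g(p,\vartheta)$ has a negative definite Hessian.

We impose the no-slip condition, with an adiabatic or an isothermal wall:
\begin{equation}\label{wall}
u=0,\qquad\text{and either}\quad J\cdot\nu=0\quad\text{or}\quad\vartheta=\bar\vartheta\qquad\text{on }\Gamma.
\end{equation}
Let $w=(p-\bar p,\vartheta-\bar\vartheta,u,S_1,S_2,J)$, where $(\bar p,\bar\vartheta)$ is a constant state with positive density and temperature.

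\begin{thm}\label{T5}
For all values of $\tau_i,\mu_i>0$, the conclusions of Theorems \ref{T1}--\ref{T3} hold for (\ref{nsf})--(\ref{wall}) in every smooth bounded domain ($n\ge2$) and every smooth exterior domain ($n\ge3$). In particular, for small compatible data that lie in $L^1$ outside an obstacle in $\R^3$,
$$\|w(t)\|_{L^2}=O(t^{-3/4}),\qquad\|\nabla w(t)\|_{L^2}+\|(S_1,S_2,J)(t)\|_{L^2}=O(t^{-5/4}).$$
\end{thm}
\begin{proof}
The first equation reads $-\rho(\mathsf g_{pp}\dot p+\mathsf g_{p\vartheta}\dot\vartheta)+\operatorname{div}u=0$. In the third, $\dot{\mathsf s}=-(\mathsf g_{\vartheta p}\dot p+\mathsf g_{\vartheta\vartheta}\dot\vartheta)$. Divide the last three equations by $2\mu_1$, $\mu_2$ and $\mu_3$. We obtain a system satisfying (H), with $\cM=\{S_1=0,\,S_2=0,\,J=0\}$ and
$$A(w,\xi)=(u\cdot\xi)A^0(w)+A(\xi).$$
On a vector $\phi=(p,\vartheta,u,S_1,S_2,J)$, the constant part has the quadratic form
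$$A(\xi)\phi\cdot\phi=2u\cdot(p\xi-S_1\xi-S_2\xi)+2\vartheta J\cdot\xi.$$

Under (\ref{wall}), the boundary matrix is $A(\nu)$, independently of the state. Its form has $n+1$ negative directions and vanishes on $\cB(x)$, which has codimension $n+1$. So (B) holds. The problem is isotropic, so (SW) holds.

Let $\phi\in\cM$ and $(\tau A^0(0)+A(\xi))\phi=0$, with $\xi\in\mathbb C^n\setminus\{0\}$. The last three equations give $\xi\otimes u+u\otimes\xi=0$ and $\vartheta\xi=0$, whence $u=0$ and $\vartheta=0$. The momentum equation then gives $p=0$. The case $\xi=0$, $\tau\ne0$ is trivial. Thus Proposition \ref{crit}(ii) applies.

Finally, in a time-independent solution of the linearized problem with values in $\cM$, the functions $p$ and $\vartheta$ are constant and $u$ is a rigid motion. Since $u=0$ on $\Gamma$, it vanishes. So (SK3) holds in bounded domains as well.
\end{proof}

\begin{rem}
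The proof is unchanged if $\vartheta$ and $J$ are deleted. The result is a Maxwell fluid of the type introduced by \textsc{Yong} \cite{Y2}. It is the system of \cite{HY} without the corotational term, which vanishes for the spherically symmetric flows studied there and is not covered here.

The damped Euler equations with $u\cdot\nu=0$ are also included. In the variables $(p,u)$ one has $A(\xi)\phi\cdot\phi=2p\,u\cdot\xi$ and $\cM=\{u=0\}$, and the same checks apply. We recover the exponential convergence of \cite{PZ}, for smoother data, and obtain the rates of Theorem \ref{T3} outside any obstacle.
\end{rem}

\section{Appendix (a counterexample)}
We prove Theorem \ref{T4}. Let $\Omega$ be the unit disc, with polar coordinates $(r,\omega)$, and identify $\R^4$ with $\mathbb C^2$. For $w=(w_1,w_2)$, put
$$A(\partial)w=\big((\partial_{x_1}-i\partial_{x_2})w_2,\ (\partial_{x_1}+i\partial_{x_2})w_1\big),$$
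and consider
$$w_t+A(\partial)w+\gamma w=0,\qquad e^{-i\omega}w_2=2i\sin\omega\;w_1\quad\text{on }\Gamma.$$
The boundary form $2\,\mathrm{Re}(e^{-i\omega}w_2\bar w_1)$ has signature $(2,2)$ and vanishes on the two-dimensional space $\cB$. So (B) holds and $\|w(t)\|=e^{-\gamma t}\|w_0\|$. Conditions (SK1)--(SK3) are trivial, since $\cM=\{0\}$.

Let $I_k$ be the modified Bessel functions. For $k\in\mathbb Z$, the functions
$$\varphi^k=I_k(1)^{-1}\big(I_k(r)e^{ik\omega},\ I_{k+1}(r)e^{i(k+1)\omega}\big)$$
satisfy $A(\partial)\varphi^k=\varphi^k$. Put $m_k=I_{k+1}(1)/I_k(1)$. Formally, $\varphi=\sum c_k\varphi^k$ satisfies the boundary condition if
\begin{equation}\label{rec}
m_kc_k=c_{k-1}-c_{k+1}\qquad(k\in\mathbb Z).
\end{equation}
The relations $I_{k}(1)-I_{k+2}(1)=2(k+1)I_{k+1}(1)$ and $I_{-k}=I_k$ give
$$0<m_k\le\frac1{2k+2}\quad(k\ge0),\qquad2|k|\le m_k\le2|k|+1\quad(k<0).$$

Set $c_{-1}=1$. For $k\le-2$, equation (\ref{rec}) is a fixed point problem in $\ell^\infty$ with contraction constant $\frac12$, so it has a bounded solution. Define $c_k$ for $k\ge0$ by (\ref{rec}). Then
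$$|c_{k+1}|\le\Big(1+\frac1{2k+2}\Big)\max(|c_k|,|c_{k-1}|)\qquad(k\ge0).$$
Hence $|c_k|\lesssim\langle k\rangle^{1/2}$ for all $k$. Since $I_k(r)\le r^{|k|}I_k(1)$, the series for $\varphi$ converges locally uniformly in $\Omega$, and $\varphi\not\equiv0$. Choose $w_0\in C_c^\infty(\Omega)$ with $(w_0,\varphi)\ne0$.

Suppose that the integral in Theorem \ref{T4} is finite. Then $u=\int_0^\infty e^{-(1-\gamma)t}w(t)\,dt$ belongs to $H^1(\Omega)$, satisfies the boundary condition, and solves $u+A(\partial)u=w_0$. Let $\varphi^{(M)}=\sum_{|k|\le M}c_k\varphi^k$. Green's formula gives
$$(w_0,\varphi^{(M)})=\int_\Gamma u_1\,\overline{\big(e^{-i\omega}\varphi^{(M)}_2-2i\sin\omega\,\varphi^{(M)}_1\big)}\,d\omega.$$
By (\ref{rec}), the bracket contains only the Fourier modes $\pm M$ and $\pm(M+1)$, with coefficients of size at most $CM^{1/2}$. The trace of $u_1$ lies in $H^{1/2}(\Gamma)$, so the right side tends to zero as $M\to\infty$. Thus $(w_0,\varphi)=0$, a contradiction. \hfill$\square$

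\medskip
The problem is linear, so $w_0$ can be taken arbitrarily small. Hence Theorem \ref{T1} is false if both (a) and (b) are dropped.

\end{document}
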